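\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\code}{code}

\begin{document}

\title{A sharper criterion and undecidability for c-Wilf equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khoroshkin and Shapiro proved that two collections of consecutive patterns are strongly c-Wilf equivalent if their overlappings agree as sets. We show that only part of each overlapping set has to agree. We then prove that no such criterion can be complete: both c-Wilf equivalence and strong c-Wilf equivalence are undecidable, already for single patterns. The same construction disproves Nakamura's conjecture that these two equivalences coincide, and gives an explicit counterexample of length $102$.
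\end{abstract}

\maketitle

\section{Introduction}

The systematic study of consecutive patterns began with \cite{EN03}. One of its basic problems is to classify the patterns that have the same enumeration; see the survey \cite{El16}. The main tool is the sufficient condition of Khoroshkin and Shapiro \cite{KS}, found independently by Nakamura \cite{Na}. Dwyer and Elizalde \cite{DE} strengthened its conclusion. Lee and Sah \cite{LS} proved a necessary condition, which completed the classification of patterns without nontrivial self-overlappings. In this paper we weaken the hypothesis of \cite{KS}, and then show that the general classification problem has no algorithmic solution.

\subsection{Notation and definitions}

An \emph{occurrence} of a pattern $\pi\in S_l$ in a permutation is a block of $l$ adjacent entries in the same relative order as $\pi$. A \emph{collection} $\varPi$ is a finite set of patterns of length at least $2$, none of which occurs in another. Let $\alpha_{n,q}$ be the number of permutations in $S_n$ with exactly $q$ occurrences of patterns from $\varPi$, and set
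$$A_\varPi(x,t)=\sum_{n,q}\alpha_{n,q}\frac{x^n}{n!}t^q .$$
Two collections are \emph{c-Wilf equivalent} if their series agree at $t=0$, and \emph{strongly c-Wilf equivalent} if the series are equal. Following \cite{DE}, two patterns are \emph{super-strongly c-Wilf equivalent} if, for all $n$ and $S$, they have equally many permutations in $S_n$ whose set of starting positions of occurrences is $S$.

Let $\pi,\pi'\in\varPi$ have lengths $l,l'$, and let $1\le k<\min(l,l')$. The triple $e=(\pi,\pi',k)$ is a \emph{link} if the last $k$ entries of $\pi$ are in the same relative order as the first $k$ entries of $\pi'$. Write these two \emph{overlapping sets} as $a_1<\dots<a_k$ and $b_1<\dots<b_k$, respectively. Put $a_0=b_0=0$, $a_{k+1}=l+1$ and $b_{k+1}=l'+1$. A \emph{linkage} for $e$ is a permutation of length $l+l'-k$ that begins with an occurrence of $\pi$ and ends with an occurrence of $\pi'$. The number of linkages is
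\begin{equation}\label{eq:beta}
\beta_0\beta_1\cdots\beta_k,\qquad\text{where}\quad \beta_i=\binom{a_{i+1}-a_i+b_{i+1}-b_i-2}{a_{i+1}-a_i-1}.
\end{equation}

A \emph{type} is a sequence of patterns $\pi_1,\dots,\pi_q$ together with links $e_j=(\pi_j,\pi_{j+1},k_j)$. It determines a covering of an interval $\{1,\dots,n\}$ by successive intervals $I_1,\dots,I_q$, called \emph{windows}, where $|I_j|$ is the length of $\pi_j$ and $|I_j\cap I_{j+1}|=k_j$. A \emph{$q$-cluster} is a type together with a permutation in $S_n$ that has an occurrence of $\pi_j$ on $I_j$ for every $j$. Let $cl_{n,q}$ be the number of $q$-clusters of length $n$. We use the cluster method of Goulden and Jackson in the following form.

\begin{theorem}[\cite{GJ}; see \cite{DKh,KS}]\label{th:GJ}
For every collection $\varPi$,
$$A_\varPi(x,t)=\Bigl(1-x-\sum_{n,\,q\ge1}cl_{n,q}\frac{x^n}{n!}(t-1)^q\Bigr)^{-1}.$$
\end{theorem}

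The main theorem of \cite{KS} gives strong c-Wilf equivalence when a bijection between two collections preserves lengths, links, and all the numbers $a_i,b_i$. Some of these numbers can be ignored. Call an entry of a pattern \emph{initial} if it is one of the $b_i$ of a link ending at that pattern, and \emph{final} if it is one of the $a_i$ of a link starting at it. An index $i\in\{1,\dots,k\}$ is \emph{hidden} in $e=(\pi,\pi',k)$ if the open interval $(a_{i-1},a_{i+1})$ contains no initial entry of $\pi$, and $(b_{i-1},b_{i+1})$ contains no final entry of $\pi'$. Otherwise $i$ is \emph{visible}.

\begin{theorem}\label{th:crit}
Let $\varphi:\varPi_1\to\varPi_2$ be a bijection of collections with the following properties.
\begin{itemize}
\item {\rm(lengths)} $\pi$ and $\varphi(\pi)$ have the same length.
\item {\rm(linkages)} $e=(\pi,\pi',k)$ is a link if and only if $\varphi(e)=(\varphi(\pi),\varphi(\pi'),k)$ is one, and then they have the same number of linkages.
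\item {\rm(visible entries)} If $i$ is visible in $e$ or in $\varphi(e)$, then these two links have the same $a_i$ and the same $b_i$.
\end{itemize}
Then corresponding types have equally many clusters. In particular, $\varPi_1$ and $\varPi_2$ are strongly c-Wilf equivalent.
\end{theorem}

By \eqref{eq:beta}, this contains the main theorem of \cite{KS}. To see that it is strictly stronger, take
$$(1,3,5,2,9,4,6,8,10,7)\quad\text{and}\quad(1,4,5,2,8,3,6,9,10,7).$$
Each pattern has just two links, with $k=1$ and $k=4$. For $k=4$ each has two linkages, and the overlapping sets differ only at the hidden index $3$. So the patterns are equivalent. The condition of \cite{KS} fails for them, even after reversal or complementation. Related coincidences for clusters with one repeated overlapping are studied in \cite{BKS}.

One would like to continue weakening the hypothesis until it becomes necessary. Our main result is that this cannot be done.

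\begin{theorem}\label{th:main}
There is an algorithm that transforms a two-counter machine into two patterns $\pi,\tau$ of equal length such that
\begin{itemize}
\item[(i)] if the machine runs forever, then $\pi$ and $\tau$ are strongly c-Wilf equivalent;
\item[(ii)] if the machine halts, then $\pi$ and $\tau$ are not c-Wilf equivalent.
\end{itemize}
Hence both c-Wilf equivalence and strong c-Wilf equivalence of single patterns are undecidable.
\end{theorem}

\begin{corollary}
Every recursively enumerable sufficient condition for c-Wilf equivalence misses some strongly c-Wilf equivalent pair of patterns. Moreover, there is no computable $f$ such that equality of the avoidance numbers for $n\le f(m)$ implies c-Wilf equivalence of patterns of length $m$.
\end{corollary}

\begin{proof}
Otherwise the machines that run forever would form a recursively enumerable set.
\end{proof}

The closest earlier result is due to Garrabrant and Pak \cite{GP}. They proved that equality modulo $2$ of the avoidance numbers of two finite sets of classical patterns is undecidable. As in their work, a machine is encoded in the difference of two counting sequences. Our encoding is different: it uses single consecutive patterns and exact equality.

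Nakamura \cite{Na} conjectured that c-Wilf equivalent patterns are strongly c-Wilf equivalent. This is known for patterns without nontrivial self-overlappings \cite{MR,El13}, and is listed as open in \cite{DE,LS}. It is false, and it remains false if one prescribes any finite number of further coefficients.

\begin{theorem}\label{th:nak}
\begin{itemize}
\item[(i)] There are two patterns of length $102$ that are c-Wilf equivalent but not strongly c-Wilf equivalent.
\item[(ii)] For every nonzero $P\in\mathbb Z[t]$ there are patterns $\pi,\tau$ such that $P(t)$ divides $A_\pi-A_\tau$ in $\mathbb Q[t][[x]]$, while $A_\pi(x,t_0)\ne A_\tau(x,t_0)$ for all complex $t_0\ne1$ with $P(t_0)\ne0$.
\item[(iii)] There are strongly c-Wilf equivalent patterns $\pi,\tau$ such that $\tau$ is not super-strongly c-Wilf equivalent to $\pi$, to its reverse, or to their complements.
\end{itemize}
\end{theorem}

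Taking $P=t^{q+1}$ in (ii) gives patterns whose numbers $\alpha_{n,0},\dots,\alpha_{n,q}$ agree for all $n$, but which are not strongly equivalent. We believe that the question settled by (iii) goes back to \cite{DE}.

In \S2 we prove Theorem~\ref{th:crit} and construct patterns whose cluster numbers are computed by finite automata. In \S3 we apply this construction to prove Theorems~\ref{th:main} and~\ref{th:nak}.

\section{Proofs}

Following Elizalde and Noy \cite{EN12}, we count clusters as linear extensions. The \emph{rank} of a position in a window $I_j$ is the corresponding entry of $\pi_j$. Each window is a chain ordered by rank, and $e_j$ identifies rank $a_i$ of $I_j$ with rank $b_i$ of $I_{j+1}$. The clusters of a given type are the linear extensions of the resulting poset.

\begin{proof}[Proof of Theorem~\ref{th:crit}]
For a link $e$, let $V_e$ consist of $0$, $k+1$, and the indices visible in $e$ or in $\varphi(e)$. Fix a type. Suppose that $i<i'$ are neighbours in $V_{e_j}$ with $i'>i+1$. The positions that have rank in $(a_i,a_{i'})$ in $I_j$, or rank in $(b_i,b_{i'})$ in $I_{j+1}$, form a \emph{pocket}. The indices between $i$ and $i'$ are hidden. So the first interval contains no initial entry of $\pi_j$, and the second contains no final entry of $\pi_{j+1}$. Hence the pocket meets no third window.

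Different pockets are disjoint. It suffices to compare a pocket of $e_j$ with a pocket of $e_{j+1}$ inside $I_{j+1}$. The first occupies an interval of ranks with no final entry, so if it met the second it would lie inside it. But the first contains the initial entry $b_{i+1}$, and the second contains no initial entry.

Thus the positions of a pocket are subject to only two constraints. They lie between the glued positions with indices $i$ and $i'$, where the indices $0$ and $k+1$ impose no bound. Also, their mutual order is one of $\beta_i\cdots\beta_{i'-1}$ allowed orders. The number of clusters is therefore the product of these numbers over all pockets, times the number of linear extensions of the poset in which every pocket is replaced by a chain of the same size.

That size is $a_{i'}-a_i+b_{i'}-b_i-(i'-i)-1$. So the new poset depends only on the lengths, the sets $V_e$, and the $a_i,b_i$ with $i\in V_e$, all of which $\varphi$ preserves. By \eqref{eq:beta}, the product over the pockets of $e$ is the number of linkages divided by the factors $\beta_i$ with $i,i+1\in V_e$. This is preserved too. Theorem~\ref{th:GJ} finishes the proof.
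\end{proof}

\subsection{Case of a single pattern}

We now build patterns whose cluster posets consist of one long chain and a few extra elements for each window. Their cluster numbers are products, as for the monotone patterns of \cite[\S3]{KS}, but the factors can be programmed.

Fix $r\ge1$ and two symbols $N,M$. A \emph{step} is an integer $j\in\{0,\dots,r\}$. For a word $w=j_1\dots j_q$ of steps put
$$E(w)=N^{j_1}MN^r\cdots N^{j_q}MN^r,\qquad \deg w=|E(w)|.$$

\begin{definition}
A \emph{forest} consists of a finite chain $G$, a subset $G_0\subseteq G$, and, for each $\epsilon\in\{N,M\}$, a nondecreasing map $f_\epsilon:G\to G$ and a function $p_\epsilon:G\to\mathbb Z_{\ge0}$. Put
\begin{equation}\label{eq:c}
c_\epsilon(g)=p_\epsilon(g)+2|f_\epsilon^{-1}(g)|+[\epsilon=M]\cdot\#\{g'\in G_0: f_Mf_N^{\,r}(g')=g\},
\end{equation}
where $[\epsilon=M]$ is $1$ if $\epsilon=M$ and $0$ otherwise. For words $E$ in $N,M$ define
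\begin{equation}\label{eq:s}
s_g(\varnothing)=0,\qquad s_g(\epsilon E)=c_\epsilon(g)+\sum_{g'\in f_\epsilon^{-1}(g)}s_{g'}(E).
\end{equation}
\end{definition}

Take two forests, distinguished by superscripts $+$ and $-$; the second may be empty. Assume that $k:=2|G^+|+2|G^-|+1\ge7$. Assume also that the least element of $G^+$ is \emph{idle}: it is not in $G_0^+$, it has no preimage under $f^+_N$ or $f^+_M$, and $p^+_N,p^+_M$ vanish on it.

To a word $E=\epsilon_1\dots\epsilon_n$ we attach a chain $C(E)$. It is partitioned into \emph{ports} $0,\dots,n$ and \emph{beams} $1,\dots,n$. Beam $i$ has kind $\epsilon_i$ and is thought of as lying between ports $i-1$ and $i$. Port $i$ has $k$ elements: an element $\circ_i$, and a pair of \emph{brackets} $\langle_{i,g}$, $\rangle_{i,g}$ for each $g\in G^+\sqcup G^-$. We write $\bullet_i^{\,p}$ for $p$ new elements of beam $i$. For $g\in G^+$ define strings by
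$$S^+_{n,g}=\langle_{n,g}\ \rangle_{n,g},\qquad
S^+_{i-1,g}=\langle_{i-1,g}\ \ \bullet_i^{\,p^+_{\epsilon_i}(g)}\prod_{g':\,f^+_{\epsilon_i}(g')=g}S^+_{i,g'}\ \ \rangle_{i-1,g}.$$
Here a product means concatenation in increasing order of the index. For $g\in G^-$ define $S^-_{i,g}$ in the same way, starting from the other end. That is, $S^-_{0,g}$ is a bare pair of brackets, and the brackets of $S^-_{i,g}$ enclose $p^-_{\epsilon_i}(g)$ elements of beam $i$ followed by the strings $S^-_{i-1,g'}$ with $f^-_{\epsilon_i}(g')=g$. The chain, listed from bottom to top, is
$$C(E)=\Bigl(\prod_{g\in G^+}S^+_{0,g}\Bigr)\ \circ_0\ \bullet_1^{\,o_{\epsilon_1}}\circ_1\cdots\bullet_n^{\,o_{\epsilon_n}}\circ_n\ \Bigl(\prod_{g\in G^-}S^-_{n,g}\Bigr).$$
The padding numbers $o_N,o_M\ge0$ are chosen so that an $N$-beam has $h$ elements and an $M$-beam has $h-|G_0^+|-|G_0^-|$ elements. Any sufficiently large $h\ge3$ can be used. The chain has two properties.
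\begin{itemize}
\item[(a)] Its restriction to ports $i,\dots,i'$ and the beams between them is $C(\epsilon_{i+1}\dots\epsilon_{i'})$. This holds because the maps $f_\epsilon^\pm$ are nondecreasing.
\item[(b)] Any two neighbouring elements lie in the union of one beam and its two ports.
\end{itemize}

Now take $C(N^rMN^r)$. For each $g\in G_0^+$ insert one new element between the brackets of $g$ in the last port. For each $g\in G_0^-$ do the same in the first port. These elements, the \emph{floaters}, are assigned to the $M$-beam. With $d=k+h$, the enlarged chain has $m=(2r+1)d+k$ elements; number them $1,\dots,m$ from the bottom.

The pattern $\pi$ lists these numbers block by block: port $0$, beam $1$, port $1$, and so on. Each port is listed in the relative order $1,2,k-1,k-2,\dots,3,k$. Each $N$-beam is listed increasingly, and the $M$-beam in the relative order $2,1,3,4,\dots,h$. Note that $\pi(m)=m$. Idleness gives $\pi(1)=1$ and $\pi(2)=2$.

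The \emph{shift} between two windows is the distance between their first positions. For $w=j_1\dots j_q$, let $F_\pi(w)$ be the number of clusters with $q+1$ windows and successive shifts $(r+1+j_i)d$. Put
$$U_\pi(z,t)=\sum_wF_\pi(w)z^{\deg w}t^{|w|}.$$

\begin{proposition}\label{pr:pattern}
\begin{itemize}
\item[(i)] The links of $\pi$ have shifts $(r+1+j)d$ for $0\le j\le r$, together with $m-2$ and $m-1$.
\item[(ii)] For $w=j_1\dots j_q$,
$$F_\pi(w)=\prod_{i=0}^q\ \prod_{g\in G_0^+}\bigl(1+s_g^+(E(j_{i+1}\dots j_q))\bigr)\prod_{g\in G_0^-}\bigl(1+s_g^-(E(j_i\dots j_1))\bigr).$$
\item[(iii)] With $U=U_\pi(x^d,t)$,
$$\sum_{n,q}cl_{n,q}x^nt^q=\frac{tx^mU}{1-t(x^{m-2}+x^{m-1})U}.$$
\end{itemize}
\end{proposition}

\begin{proof}
(i) A port consists of two ascents, then $k-4\ge3$ descents, then one ascent. Outside the ports there are never three consecutive descents. So an overlapping of length at least $k$ aligns ports, and its shift is $id$ for some $i$. If $i\le r$, it aligns the $M$-beam with an $N$-beam, which is impossible. If $i>r$, it involves only ports and $N$-beams, and it is a link by (a). An overlapping of length between $3$ and $k-1$ would require a proper suffix of a port to begin with two ascents, which does not happen. Lengths $1$ and $2$ clearly occur.

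(ii) Number the windows $0,\dots,q$ and let $E=N^rMN^rE(w)$. Every $M$-beam belongs to exactly one window. Ports and $N$-beams are listed by rules that depend only on their internal order. So the positions of the cluster are identified consistently with the elements of $C(E)$ and the floaters of all the windows.

By (b), the windows force the order of $C(E)$. By (a), this order is compatible with every window. The only remaining condition is that each floater lies between its two brackets.

Insert the $+$ floaters, going from the last window to the first. The beams to the right of window $i$ spell $E(j_{i+1}\dots j_q)$. When its floater $g$ is inserted, its brackets enclose exactly $s^+_g(E(j_{i+1}\dots j_q))$ elements. Indeed, \eqref{eq:s} follows the nesting of the strings $S^+$. The three terms of \eqref{eq:c} count the elements of the next beam, the brackets of the next port, and the floaters of the window that owns the next beam. This gives the first product.

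The $-$ floaters lie in a separate part of the chain. Read leftwards, the beams to the left of window $i$ spell $E(j_i\dots j_1)$. The symmetric argument gives the second product.

(iii) Since $\pi(1)=1$, $\pi(2)=2$ and $\pi(m)=m$, induction on the number of windows shows that every cluster begins with its two smallest values, in increasing order, and ends with its largest value. So two clusters can be joined along an overlapping of length $1$ or $2$ in exactly one way: all new values lie above the old ones. Cutting a cluster at all such links gives the formula.
\end{proof}

By (iii) and Theorem~\ref{th:GJ}, two such patterns with the same $d$ and $m$ satisfy
\begin{equation}\label{eq:test}
A_\pi(x,t_0)=A_\tau(x,t_0)\iff U_\pi(z,t_0-1)=U_\tau(z,t_0-1)\qquad(t_0\ne1).
\end{equation}

It is convenient to produce forests from automata.

\begin{definition}
A \emph{meter} has a finite chain $B$ of \emph{sites}, an initial site $b_0$, and \emph{levels} $0,\dots,n$. For $\epsilon\in\{N,M\}$ it has
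\begin{itemize}
\item a partially defined, strictly increasing map $b\mapsto b\epsilon$ of $B$;
\item nondecreasing maps $\delta_{b,\epsilon}$ of $\{0,\dots,n\}$ fixing $0$, whenever $b\epsilon$ is defined;
\item \emph{weights} $\Phi_{b,\epsilon}:\{0,\dots,n\}\to\mathbb Z$ with $\Phi_{b,\epsilon}(0)=0$, for all $b$.
\end{itemize}
The meter starts in the state $(b_0,1)$ with total $1$. On reading $\epsilon$ in the state $(b,\ell)$, it adds $\Phi_{b,\epsilon}(\ell)$ to the total and moves to $(b\epsilon,\delta_{b,\epsilon}(\ell))$. It stops if $b\epsilon$ is undefined or the new level is $0$. Its final total on the word $E(w)$ is denoted by $\phi(w)$. The meter is \emph{steep} if all increments $\Phi_{b,\epsilon}(\ell)-\Phi_{b,\epsilon}(\ell-1)$ exceed $2|B|(n+1)$.
\end{definition}

\begin{lemma}\label{lm:meter}
Given finite families $\mathcal R\ne\varnothing$ and $\mathcal L$ of steep meters, called right and left meters, one can construct a pattern $\pi$ as above with
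\begin{equation}\label{eq:product}
F_\pi(j_1\dots j_q)=\prod_{i=0}^q\ \prod_{\phi\in\mathcal R}\phi(j_{i+1}\dots j_q)\prod_{\phi\in\mathcal L}\phi(j_i\dots j_1).
\end{equation}
Two systems of meters that differ only in their weights give patterns with the same $d$ and $m$.
\end{lemma}

\begin{proof}
For one meter, let $G=\{*\}\cup(B\times\{1,\dots,n+1\})$, ordered lexicographically with $*$ least. Let $G_0=\{(b_0,1)\}$ and $f_\epsilon(*)=*$. Define the other values $f_\epsilon(b',\ell')$ as follows.
\begin{itemize}
\item If $b'=b\epsilon$, the value is $(b,\ell)$, where $\ell\le n$ is least with $\delta_{b,\epsilon}(\ell)\ge\ell'$. If there is no such $\ell$, the value is $(b,n+1)$.
\item If $b'$ is not of the form $b\epsilon$, the value is $(b,n+1)$, where $b$ is largest with $b\epsilon<b'$. If there is no such $b$, the value is $*$.
\end{itemize}
This map is nondecreasing. For $\ell\le n$, the preimage of $\{b\}\times\{1,\dots,\ell\}$ is $\{b\epsilon\}\times\{1,\dots,\delta_{b,\epsilon}(\ell)\}$, and it is empty if $b\epsilon$ is undefined.

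By steepness we can choose $p_\epsilon\ge0$ so that $c_\epsilon(b,\ell)=\Phi_{b,\epsilon}(\ell)-\Phi_{b,\epsilon}(\ell-1)$ for $1\le\ell\le n$; put $p_\epsilon=0$ elsewhere. By \eqref{eq:s} and induction on $|E|$, the sum $s_{(b,1)}(E)+\dots+s_{(b,\ell)}(E)$ is the amount that the meter adds while reading $E$ from $(b,\ell)$. Hence $\phi(w)=1+s_{(b_0,1)}(E(w))$.

Let $G^+$ and $G^-$ be the ordered disjoint unions of these forests over $\mathcal R$ and $\mathcal L$. Add an idle element at the bottom of $G^+$, and map it to the first $*$. Proposition~\ref{pr:pattern}(ii) now gives \eqref{eq:product}. The number $k$ does not depend on the weights, and a common $h$ can be chosen for two systems.
\end{proof}

\section{Applications}

\subsection{Undecidability}

We take two-counter machines in the following form. Both counters start at $0$. At time $i=0,1,\dots$ the machine inspects counter number $i\bmod2$. Depending on its state and on whether this counter is zero, it changes state and adds $\theta_i\in\{-1,0,1\}$ to the counter, keeping it nonnegative. A halting computation ends with two idle moves, made in two states used for nothing else. Any two-counter machine can be brought to this form by adding idle moves, so the halting problem for such machines is undecidable \cite[Ch.~14]{Mi}.

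We first translate halting into the nonvanishing of a sum over paths. Let $\Gamma$ be a finite directed graph with distinct initial and final vertices. A path between them is called \emph{accepted}. For a set $A$ of arcs and a path $W=y_1\dots y_n$, the \emph{run length} $\rho_A^+(i)$ is the number of consecutive arcs $y_i,y_{i+1},\dots$ that lie in $A$. Define $\rho_A^-(i)$ likewise from $y_i,y_{i-1},\dots$. Given a polynomial $Q_y$ in the variables $\rho_A^\pm$ for each arc $y$, put
$$\omega(W)=\prod_{i=1}^nQ_{y_i}(\rho(i)),\qquad \Omega_n=\sum_{W\text{ accepted},\ |W|=n}\omega(W).$$

\begin{lemma}\label{lm:machine}
From a machine one can compute $\Gamma$ and multilinear integer polynomials $Q_y$ such that the machine halts if and only if some $\Omega_n$ is nonzero. Moreover, if $\rho_A^\pm$ occurs in $Q_y$, then $A$ contains $y$, and $A$ contains neither the first nor the last arc of any accepted path.
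\end{lemma}

\begin{proof}
An accepted path will consist of an opening arc, blocks numbered $0,\dots,T$, and a closing arc. Block $i$ has an arbitrary number $L_i\ge1$ of arcs, except that $L_0=L_1=1$. The graph follows the finite control of the machine, on the assumption that the counter inspected at time $i$ is zero exactly when $L_i=1$. It accepts if the last move is made at time $T$. Each arc of block $i$ records $i\bmod4$, $\theta_i$, $\theta_{i-2}$, whether $i\le1$, and whether $i\ge T-1$. This is finite information, provided the first arc of a block guesses whether $L_i=1$. So such a graph can be constructed.

The machine halts if and only if some accepted path satisfies $L_{i+2}=L_i+\theta_i$ for all $i\le T-2$. In that case $L_i-1$ is the true value of the counter.

Let $[i,i']$ be the set of arcs whose block number is congruent modulo $4$ to one of $i,\dots,i'$. For an arc $y$ of block $i$ put
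$$Q_y=\bigl(\rho^+_{[i,i+2]}-\rho^+_{[i,i+1]}-\theta_i-\rho^+_{[i,i]}+1\bigr)\bigl(\rho^-_{[i-2,i]}-\rho^-_{[i-1,i]}+\theta_{i-2}-\rho^-_{[i,i]}+1\bigr).$$
Omit the first factor if $i\ge T-1$ and the second if $i\le1$. Put $Q_y=1$ for opening and closing arcs.

Along block $i$ the two factors take the values $L_{i+2}-\theta_i-j$ and $L_{i-2}+\theta_{i-2}-j$, for $j=0,\dots,L_i-1$. At $j=0$ both values are nonnegative. So $\omega(W)\ne0$ exactly when $L_{i+2}-\theta_i\ge L_i$ and $L_i+\theta_i\ge L_{i+2}$ for all $i\le T-2$. In that case $\omega(W)>0$.
\end{proof}

Next we let meters read a large alphabet, by coding each letter as a pair of steps. Let $r$ be odd, and let $Y\subset\{1,\dots,r-1\}$ be disjoint from $r-Y$. A \emph{codeword} is a pair of steps $(j,r-j)$ with $j\in Y$.

\begin{lemma}\label{lm:ladder}
For $j\in Y$ let $\delta_j$ be a nondecreasing map of $\{0,\dots,n\}$ fixing $0$, and let $T_j:\{0,\dots,n\}\to\mathbb Z$ satisfy $T_j(0)=0$. Suppose that an integer $D$ and all increments of the $T_j$ exceed a bound depending only on $r$ and $n$. Then there is a meter, with two sites $O$ and $O'$, that has the following properties.
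\begin{itemize}
\item[(i)] From $(O,\ell)$, the codeword $(j,r-j)$ adds $T_j(\ell)$ and leads to $(O,\delta_j(\ell))$.
\item[(ii)] From $(O,1)$, a step $j\notin Y$ adds $D$ and stops the meter.
\item[(iii)] Started at $O$, the meter survives a word of steps only if that word is a prefix of a sequence of codewords. It is back at $O$ only after whole codewords. In particular, the step $0$ always stops it.
\item[(iv)] From $(O',1)$, the step $0$ leads to $(O,1)$. Any other step adds a fixed amount and stops the meter.
\item[(v)] The meter is steep, and it stays steep if its weights are changed by at most $1$.
\end{itemize}
\end{lemma}

\begin{proof}
The sites form three rows:
$$(j,0)\ \ (0\le j\le r),\qquad (j,1)\ \ (0\le j\le2r),\qquad (j,2)\ \ (2r\le j\le3r).$$
We identify $(3r,2)$ with $O=(0,0)$, and put $O'=(2r,1)$. The symbol $N$ increases $j$ by $1$ within a row. The symbol $M$ sends $(j,0)$ to $(j,1)$ for $j\in Y$, sends $(2r,1)$ to $(2r,2)$, and is undefined elsewhere.

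Order the sites $(j,i)$ by the value of $2j-3ri$. These values are distinct because $r$ is odd. Both $N$ and $M$ translate them, so both maps are strictly increasing.

Let $\Delta=2|B|(n+1)+3$. All level maps are the identity and all weights are $\Delta\ell$, except when $M$ is read at a site $(j,0)$. There, for $j\in Y$, use the level map $\delta_j$ and the weight
$$T_j(\ell)-\Delta j\ell-\Delta(3r+1-j)\delta_j(\ell).$$
For $j\notin Y$ use the weight $(D-\Delta j)\ell$. A codeword spells $N^jMN^{2r-j}MN^r$, which has $j$ symbols before the first $M$ and $3r+1-j$ after it. Properties (i)--(iv) follow. If $D$ and the increments of the $T_j$ are at least $\Delta((3r+1)n+1)$, then all increments of the weights are at least $\Delta$. This gives (v).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\Gamma$ and $Q_y$ from Lemma~\ref{lm:machine}. Let $X_y$ be the set of variables occurring in $Q_y$.

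\smallskip\noindent\emph{The alphabet.}
Let $\Sigma$ consist of the tuples $(y,\mu,\alpha,\alpha')$, where $y$ is an arc, $\mu\subseteq X_y$, and $\alpha,\alpha'\in\{\pm1\}$. Regard such a letter as an arc from $(\text{source of }y,\alpha)$ to $(\text{target of }y,\alpha')$ in a graph $\tilde\Gamma$. Call a path $V$ in $\tilde\Gamma$ \emph{accepted} if it leads from $(\text{initial},1)$ to $(\text{final},\pm1)$. Its final sign is the product of the signs $\alpha\alpha'$ of its letters. An accepted path of $\Gamma$ lifts to $\tilde\Gamma$ by a free choice of $\mu$ and of $\alpha\alpha'$ at each arc.

Number the letters $1,\dots,|\Sigma|$ and put $r=2|\Sigma|+1$. Replacing each letter $j$ of a word $V$ by the steps $j,r-j$ gives a word $\code(V)$. Right meters will use $Y=\{1,\dots,|\Sigma|\}$. Left meters will use $r-Y$, so that they read the same letters backwards.

\smallskip\noindent\emph{The meters.}
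We use Lemma~\ref{lm:ladder} with one sufficiently large $D$.

(1) For each variable $\rho=\rho_A^\pm$ take a meter with $n=2$ and initial site $O$. It is a right meter for $+$ and a left meter for $-$. For the letter $(y,\mu,\alpha,\alpha')$ put $T(\ell)=D\ell$ and
$$\delta(1)=\begin{cases}2,&\rho\in\mu,\\0,&\text{otherwise},\end{cases}\qquad \delta(2)=\begin{cases}2,&y\in A,\\0,&\text{otherwise}.\end{cases}$$
This map is nondecreasing, since $\rho\in\mu$ implies $y\in A$. Suppose the meter starts by reading the $i$th letter of an accepted path. It stops inside the path, because the first and last arcs are not in $A$. Its total is $1+D$ if $\rho\notin\mu$. If $\rho\in\mu$, its total is $1+D+2D\rho(i)=(1+D)\eta_\rho(i)$, where
$$\eta_\rho=1+\frac{2D\rho}{1+D}.$$

(2) Expand $Q_y=\sum_{\mu\subseteq X_y}Q_{y,\mu}\prod_{\rho\in\mu}\eta_\rho$ with rational coefficients. Choose an integer $K>0$ and integers $\kappa(y,\mu,\pm1)>D$ with
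\begin{equation}\label{eq:kappa}
\kappa(y,\mu,1)-\kappa(y,\mu,-1)=KQ_{y,\mu}.
\end{equation}
Take a right meter with $n=1$, initial site $O$, $\delta=0$, and $T(1)=\kappa(y,\mu,\alpha\alpha')-1$. When it starts at a letter, its total is $\kappa(y,\mu,\alpha\alpha')$.

(3) The \emph{control meter} is a right meter with initial site $O'$ and $T(\ell)=D\ell$. Its levels $1,\dots,n-1$ are the vertices of $\tilde\Gamma$, with $(\text{initial},1)$ at level $1$. A letter sends its source to its target, all lower levels to $0$, and all higher levels to $n$.

Let $\pi$ be the pattern that Lemma~\ref{lm:meter} attaches to these meters. To obtain $\tau$ we change only the control meter. Put $\Psi(O,(\text{final},\pm1))=\pm1$, and put $\Psi=0$ on all other states and on a stopped meter. Add to each weight the difference $\Psi(\text{new state})-\Psi(\text{old state})$. No transition leads from $O$ to $O$, so the weights change by at most $1$ and the meter stays steep.

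These changes telescope. By (iii) and (iv) of Lemma~\ref{lm:ladder}, the total of the control meter on a word $v$ changes only if $v=0\,\code(V)$ with $V$ accepted. In that case it changes by the final sign of $V$.

\smallskip\noindent\emph{The difference of the cluster numbers.}
Codewords do not contain the step $0$, so a word has at most one suffix of this form. By \eqref{eq:product}, $F_\tau(w)=F_\pi(w)$ unless $w=u\,0\,\code(V)$ with $V$ accepted. For such $w$, write $V=(y_i,\mu_i,\alpha_i,\alpha_i')_{i=1}^n$. The factors of \eqref{eq:product} fall into four groups.
\begin{itemize}
\item The control meter started just before the displayed step $0$ is the only factor that differs for $\pi$ and $\tau$. The difference is $\prod_i\alpha_i\alpha_i'$.
\item All other right meters started before that step stop during it at the latest. Left meters started before it see only $u$. The product of these factors depends only on $u$.
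\item Meters of kinds (1) and (2) that start by reading a whole codeword of $V$ have the totals computed above.
\item The remaining factors are constants, by (ii) and (iv) of Lemma~\ref{lm:ladder}. They come from meters started in the middle of a codeword, control meters started at the beginning of a codeword, left meters started just after the step $0$, and right meters at the last window.
\end{itemize}
So there are a constant $C>0$ and numbers $H(u)>0$ such that
$$F_\tau(w)-F_\pi(w)=H(u)\,C^n\prod_{i=1}^n\Bigl(\alpha_i\alpha_i'\,\kappa(y_i,\mu_i,\alpha_i\alpha_i')\prod_{\rho\in\mu_i}\eta_\rho(i)\Bigr).$$
By \eqref{eq:kappa}, the sum of this expression over all lifts $V$ of an accepted path $W$ of $\Gamma$ is $H(u)(CK)^n\omega(W)$. Every codeword has two steps and degree $3r+2$. Therefore
$$U_\tau-U_\pi=tz^{r+1}\Bigl(\sum_uH(u)z^{\deg u}t^{|u|}\Bigr)\sum_n\Omega_n\bigl(CKt^2z^{3r+2}\bigr)^n .$$
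If the machine runs forever, the right-hand side is zero. If it halts, the right-hand side is nonzero at $t=-1$, since the sum over $u$ has constant term $H(\varnothing)>0$. All the constructions are effective, so \eqref{eq:test} completes the proof.
\end{proof}

\subsection{Examples separating the three equivalences}

From now on $r=1$. The steps $0$ and $1$ spell $MN$ and $NMN$, and have degrees $2$ and $3$.

\begin{proof}[Proof of Theorem~\ref{th:nak}(i)]
Let $G^-=\varnothing$, $G^+=\{1,\dots,10\}$ and $G_0^+=\{8,9\}$. For both $\epsilon$, put $f_\epsilon(g)=g+1$ for $g\le7$ and $f_\epsilon(g)=10$ for $g\ge8$. Put $p_\epsilon(5)=2$, $p_\epsilon(7)=1$ and $p_N(9)=2$. In addition, put $p_\epsilon(3)=1$ for $\pi$ and $p_\epsilon(2)=1$ for $\tau$. All other values of $p_\epsilon$ are zero. Then $k=21$, and we can take $h=6$. This gives $d=27$ and $m=102$.

With one port or beam per line, the pattern $\pi$ is
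\begin{center}\small
\begin{tabular}{l}
1 2 98 68 67 64 63 55 54 44 43 34 33 23 22 14 13 7 6 3 99\\
8 24 25 45 65 66\\
4 5 97 78 77 76 75 69 62 56 53 46 42 35 32 26 21 15 12 9 100\\
36 16 37 57 89 92\\
10 11 96 87 86 83 82 79 74 70 61 58 52 47 41 38 31 27 20 17 101\\
28 48 49 71 84 85\\
18 19 95 94 93 91 90 88 81 80 73 72 60 59 51 50 40 39 30 29 102
\end{tabular}
\end{center}
and the pattern $\tau$ is
\begin{center}\small
\begin{tabular}{l}
1 2 98 68 67 64 63 55 54 44 43 34 33 24 23 15 14 8 7 3 99\\
4 25 26 45 65 66\\
5 6 97 78 77 76 75 69 62 56 53 46 42 35 32 27 22 16 13 9 100\\
36 10 37 57 89 92\\
11 12 96 87 86 83 82 79 74 70 61 58 52 47 41 38 31 28 21 17 101\\
18 48 49 71 84 85\\
19 20 95 94 93 91 90 88 81 80 73 72 60 59 51 50 40 39 30 29 102
\end{tabular}
\end{center}

By \eqref{eq:s}, the factor $1+s_9(E)$ equals $3$ if $E$ begins with $N$, and $1$ otherwise. The factor $1+s_8(E)$ depends only on $n=|E|$. Denote it by $R_n$:
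$$\begin{array}{c|cccccccc}
n&0&1&2&3&4&5&6&\ge7\\\hline
\pi&1&3&6&8&12&14&17&19\\
\tau&1&3&6&8&12&14&16&19
\end{array}$$
Write $U=\sum_nu_n(t)z^n$. Proposition~\ref{pr:pattern}(ii) gives $u_0=1$ and
$$u_n=tR_n(u_{n-2}+3u_{n-3})\qquad(n\ge1),$$
with $u_n=0$ for $n<0$. Hence
$$u_2=6t,\qquad u_3=24t,\qquad u_4=72t^2,\qquad u_6=72R_6\,t^2(t+1).$$
The two recurrences differ only in $R_6$, and at $t=-1$ the coefficient $u_6$ vanishes for either value. So $U_\pi(z,-1)=U_\tau(z,-1)$, while $U_\pi\ne U_\tau$. Now apply \eqref{eq:test}. Concretely, $cl_{264,3}$ equals $1224$ for $\pi$ and $1152$ for $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nak}(ii) and (iii)]
Fix $L\ge2$. We use one right meter with $n=1$ and identity level maps. Its sites are the words in $N,M$ of length at most $L$, ordered by length and then lexicographically. The initial site is the empty word, and $b\epsilon$ is concatenation. Let $\Delta=4|B|+1$.

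Let $\gamma$ be any integer function on the words $v$ of degree $L$. Different words $v$ have different $E(v)$, so for all large $D$ there are steep weights with
$$\phi(v)=\begin{cases}1+\Delta\deg v,&\deg v<L,\\ D+\gamma(v),&\deg v=L,\\ 2D,&\deg v>L.\end{cases}$$
Indeed, take as weights the successive differences of the desired totals. Let $\tau$ correspond to $\gamma$ and $\pi$ to the zero function, with the same $D$. Put $H(v)=\prod(1+\Delta\deg v')$, the product being over the proper suffixes $v'$ of $v$. This number depends on neither $\gamma$ nor $D$. By \eqref{eq:product},
\begin{equation}\label{eq:diff}
U_\tau-U_\pi=\frac{z^L}{1-2Dt(z^2+z^3)}\sum_{\deg v=L}\gamma(v)H(v)t^{|v|}.
\end{equation}

For (ii), write $P(t+1)=\sum_{i=0}^\nu P_it^i$ with $\nu\ge1$, and take $L=6\nu$. The word $v_i=0^{3i}1^{2(\nu-i)}$ has degree $L$ and length $2\nu+i$. Put $\gamma(v_i)=P_i\prod_{j\ne i}H(v_j)$, and $\gamma=0$ on all other words. The sum in \eqref{eq:diff} is then a positive constant times $t^{2\nu}P(t+1)$. Divisibility follows from Proposition~\ref{pr:pattern}(iii) and Theorem~\ref{th:GJ}. The second assertion follows from \eqref{eq:test}.

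For (iii), take $L=5$. Here $H(01)=1+3\Delta$ and $H(10)=1+2\Delta$. Put $\gamma(01)=H(10)$ and $\gamma(10)=-H(01)$. Then \eqref{eq:diff} vanishes, so the patterns are strongly c-Wilf equivalent. On the other hand,
$$F_\tau(01)>F_\pi(01)=D(1+3\Delta)>D(1+2\Delta)=F_\pi(10).$$
The number $F(01)$ counts the permutations of length $m+5d$ with occurrences starting at $1$, $1+2d$ and $1+5d$, and possibly elsewhere. So it is an invariant of super-strong equivalence. Complementing $\pi$ leaves it unchanged, and reversing $\pi$ replaces it by $F_\pi(10)$.
\end{proof}

\begin{remark}
Two questions are left open. The proof of Theorem~\ref{th:main} relies on cancellation between clusters of different types, so it does not settle whether super-strong c-Wilf equivalence is decidable. We also do not know the least length of a counterexample to Nakamura's conjecture.
\end{remark}

\begin{thebibliography}{99}

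\bibitem{BKS} N.~Blitvi\'c, M.~S.~Kammoun, E.~Steingr\'imsson, \emph{Permutations, pattern covers, posets and positivity. Part I: Patterns and posets}, arXiv:2610.29846.

\bibitem{DKh} V.~Dotsenko, A.~Khoroshkin, \emph{Shuffle algebras, homology, and consecutive pattern avoidance}, Algebra Number Theory 7 (2013), 673--700.

\bibitem{DE} T.~Dwyer, S.~Elizalde, \emph{Wilf equivalence relations for consecutive patterns}, Adv. in Appl. Math. 99 (2018), 134--157.

\bibitem{El13} S.~Elizalde, \emph{The most and the least avoided consecutive patterns}, Proc. London Math. Soc. 106 (2013), 957--979.

\bibitem{El16} S.~Elizalde, \emph{A survey of consecutive patterns in permutations}, arXiv:1504.07265.

\bibitem{EN03} S.~Elizalde, M.~Noy, \emph{Consecutive patterns in permutations}, Adv. in Appl. Math. 30 (2003), 110--125.

\bibitem{EN12} S.~Elizalde, M.~Noy, \emph{Clusters, generating functions and asymptotics for consecutive patterns in permutations}, Adv. in Appl. Math. 49 (2012), 351--374.

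\bibitem{GP} S.~Garrabrant, I.~Pak, \emph{Pattern avoidance is not P-recursive}, arXiv:1505.06508.

\bibitem{GJ} I.~Goulden, D.~Jackson, \emph{An inversion theorem for cluster decompositions of sequences with distinguished subsequences}, J. London Math. Soc. (2) 20 (1979), 567--576.

\bibitem{KS} A.~Khoroshkin, B.~Shapiro, \emph{Using homological duality in consecutive pattern avoidance}, Electron. J. Combin. 18(2) (2011), P9.

\bibitem{LS} M.~Lee, A.~Sah, \emph{Constraining strong c-Wilf equivalence using cluster poset asymptotics}, arXiv:1807.04921.

\bibitem{MR} A.~Mendes, J.~Remmel, \emph{Permutations and words counted by consecutive patterns}, Adv. in Appl. Math. 37 (2006), 443--480.

\bibitem{Mi} M.~Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{Na} B.~Nakamura, \emph{Computational approaches to consecutive pattern avoidance in permutations}, arXiv:1102.2480.

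\end{thebibliography}

\end{document}
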